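\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bu{\mathbf u}
\def\be{\mathbf e}
\def\bk{\mathbf k}
\def\bp{\mathbf p}
\def\bq{\mathbf q}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\oV{\overline V}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Short-range alignment without symmetry]{Short-range alignment without symmetry\\ and its large time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{92D25, 34D05, 35Q83, 35B40}
\keywords{Alignment, flocking, short-range influence, non-symmetric interactions, cone of vision, kinetic formulation, hydrodynamic formulation.}

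\begin{document}

\begin{abstract}
We prove that short-range alignment forces the velocity of every agent to converge, with no assumption of symmetry, reciprocity or connectivity. The influence matrix may be produced by any rule, as long as its entries are bounded by an integrable function of the distance. This covers the model with a cone of vision, whose analysis was left open by Motsch and Tadmor. The integrability condition is sharp. For interactions of finite range the convergence rate is $O(1/\log t)$, and this rate is attained by three agents. It follows that the agents reach a common velocity exactly when they do not disperse linearly in time.

In this generality, no rate can be uniform in the number of agents. For the Motsch-Tadmor model with a smooth compactly supported influence function, we introduce a functional which replaces the missing energy. It yields convergence of the velocities at an algebraic rate which is independent of the number of agents, and which holds for kinetic and hydrodynamic solutions with arbitrary compactly supported data.
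\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alignment models describe a crowd of $N$ agents, each of which steers toward the velocities of its neighbors. The positions $\bx_i\in\R^d$ and velocities $\bv_i\in\R^d$ obey
\begin{equation}\label{eq:sys}
\frac{d\bx_i}{dt}=\bv_i,\qquad \frac{d\bv_i}{dt}=\alpha\sum_{j\ne i}a_{ij}(\bv_j-\bv_i),\qquad a_{ij}\ge0,\quad \sum_{j\ne i}a_{ij}\le1,
\end{equation}
where $\alpha>0$. The two standard choices of the influence matrix are those of Cucker and Smale (C-S), \cite{CS,HaT}, and of Motsch and Tadmor (M-T), \cite{MT11},
\begin{equation}\label{eq:models}
\text{C-S: }\ a_{ij}=\frac{\phi_{ij}}{N},\qquad\quad \text{M-T: }\ a_{ij}=\frac{\phi_{ij}}{\sum_k\phi_{ik}},\qquad\quad \phi_{ij}:=\phi(|\bx_j-\bx_i|).
\end{equation}
Here $\phi$ is a non-increasing influence function with $\phi(0)=1$. The first matrix is symmetric and the second is not. Let $d_X(t)=\max_{i,j}|\bx_j-\bx_i|$ and $d_V(t)=\max_{i,j}|\bv_j-\bv_i|$. A solution \emph{converges to a flock} if $d_X$ stays bounded and $d_V\to0$.

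The long-range theory is well developed. If $\int^\infty\phi=\infty$, then every solution of either model converges to a flock, \cite{HL,MT14}. For kinetic and hydrodynamic versions of this fact see \cite{TT,HW}. When the influence has short range, the crowd may break apart and there is no such theorem. In the conclusion of \cite{MT11}, Motsch and Tadmor named compactly supported influence functions as the main remaining challenge. As a test case they proposed a model in which each agent reacts only to those inside its cone of vision, so that the influence is both local and one-sided.

The first question about such a system is whether it settles at all, that is, whether the limits
\begin{equation}\label{eq:limits}
\bv_i^\infty=\lim_{t\to\infty}\bv_i(t),\qquad i=1,\dots,N,
\end{equation}
exist. The answers we know of are of three kinds. Some require well-prepared data or strong coupling, \cite{CHHJK,Jin,MGFJ,MPT}. Some assume that the interaction graph stays connected in a suitable sense, \cite{Has,Mor,MT14}. The rest require \emph{reciprocity}. Chazelle \cite{Cha} proved convergence for a discrete-time model on an undirected network, and the C-S model on the line is analyzed completely in \cite{HKPZ}. The most general result of this kind is due to Hendrickx and Tsitsiklis \cite{HTs}: the limits \eqref{eq:limits} exist if the influence of each group of agents on its complement is at most a fixed multiple of the reverse influence. They also show that averaging systems without this \emph{cut-balance} condition can oscillate forever. Models with vision are not cut-balanced. The M-T model is, but with a constant of size $N$, and \cite{HTs} gives neither a rate nor information on the limit $N\to\infty$.

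Our first goal is to show that, for agents which move with the velocities they average, reciprocity is not needed. In theorem \ref{thm:main} we prove that \emph{the limits \eqref{eq:limits} exist for every solution of \eqref{eq:sys} such that}
\begin{equation}\label{eq:dom}
a_{ij}(t)\le\phi(|\bx_j(t)-\bx_i(t)|),\qquad \int^\infty\phi(r)\,dr<\infty .
\end{equation}
Nothing else is assumed about the matrix $a_{ij}(t)$. If the interactions vanish beyond a distance $R$, then
\begin{equation}\label{eq:rate}
|\bv_i(t)-\bv_i^\infty|\le C\,\frac{N^2\alpha R}{\log(\alpha t)}+\frac{2N d_X(0)}{t},\qquad \alpha t\ge2,
\end{equation}
with an absolute constant $C$. This bound depends neither on the rule, nor on the dimension, nor on the initial velocities. Both the tail condition in \eqref{eq:dom} and the rate $1/\log t$ are sharp; see section \ref{sec:sharp}. As a consequence, the agents reach a common velocity if and only if $\liminf d_X(t)/t=0$. For finite range it is enough that the crowd be connected along one sequence of times tending to infinity, however sparse.

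The proof is given in sections \ref{sec:tools} and \ref{sec:conv}. It follows the quantity $t\bv_i-\bx_i$, which is familiar from dispersion estimates for hard spheres and kinetic equations, \cite{Ill,Per}. In our setting this quantity satisfies a maximum principle up to a bounded source. The key lemma \ref{lem:window} shows that the source has only a bounded effect over each time window of length $\frac12\log t$.

Our second goal is a theory which is uniform in $N$. In section \ref{sec:cont} we show that none exists for the general class \eqref{eq:dom}. We therefore turn, in section \ref{sec:MT}, to the M-T model with a $C^2$ compactly supported $\phi$. This model does not conserve momentum and need not dissipate kinetic energy. We work instead with the functionals
\[
\frac1{N^2}\sum_{i,j}\phi_{ij}\,\exp\big(\bk\cdot(t\bv_i-\bx_i)+\bk\cdot(t\bv_j-\bx_j)\big),\qquad \bk\in\R^d,
\]
for which the M-T normalization produces a dissipation term. Theorem \ref{thm:MT} states that all agents, apart from a fraction $Ce^{-\sqrt T}$, satisfy
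\begin{equation}\label{eq:rateMT}
|\bv_i(t)-\bv_i^\infty|\le Ct^{-1/6}\qquad\text{for all } t\ge T,
\end{equation}
where $C$ is independent of $N$. The same holds for the kinetic and hydrodynamic M-T equations. In particular, smooth hydrodynamic solutions satisfy
\[
\int\Big|\bu(t,\bx)-\frac{\bx}{t}\Big|\,\rho(t,\bx)\,d\bx\le Ct^{-1/6},
\]
and they align unless their mass disperses linearly in time. No smallness, connectivity or lower bound on the density is required.

\section{Models with short-range influence}\label{sec:models}

We regard the $a_{ij}$ in \eqref{eq:sys} as measurable functions of time. Solutions are locally Lipschitz and satisfy the equations almost everywhere. A rule which depends on the state, on the past or on chance is included by evaluating it along the solution.

\begin{definition}\label{def:dom}
Let $\phi:[0,\infty)\to[0,1]$ be non-increasing. A solution of \eqref{eq:sys} is \emph{dominated by $\phi$} if $a_{ij}(t)\le\phi(|\bx_j(t)-\bx_i(t)|)$ for all $i\neq j$ and almost all $t$. It has \emph{range $R$} if it is dominated by the indicator function of $[0,R]$.
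\end{definition}

Both models in \eqref{eq:models} are dominated by $\phi$, and so is the example with a leader in \cite[section 4.2]{MT11}. So are their variants with agent-dependent sensing radii, with failing links, or with attention restricted to the nearest few agents within range.

The model with vision of \cite[section 7]{MT11} is defined as follows. Fix $\gamma>-1$. Let $\kappa_{ij}=1$ if $\bv_i\cdot(\bx_j-\bx_i)\ge\gamma|\bv_i||\bx_j-\bx_i|$, and $\kappa_{ij}=0$ otherwise; in particular $\kappa_{ii}=1$. Then set
\begin{equation}\label{eq:vision}
a_{ij}=\frac{\kappa_{ij}\phi_{ij}}{\sum_k\kappa_{ik}}\qquad\text{or}\qquad a_{ij}=\frac{\kappa_{ij}\phi_{ij}}{\sum_k\kappa_{ik}\phi_{ik}} .
\end{equation}
The denominators are at least one, so these models are dominated by $\phi$. Their right-hand sides are discontinuous, but this causes no difficulty. For upper semicontinuous $\phi$ the constraints on $a_{ij}$ are closed and convex, so Filippov solutions also fall under definition \ref{def:dom}.

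We shall often use the following fact. If $W=\max_iw_i$ is the maximum of finitely many Lipschitz functions, then for almost every $t$ we have $\dot W=\dot w_i$ for each $i$ which attains the maximum. Applied to the components of the velocities, it shows that $d_V(t)$ is non-increasing.

\section{Tools for non-symmetric dynamics}\label{sec:tools}

In this section and the next, $C$ denotes absolute constants, and the origin is placed at $\bx_1(0)$. We first show that $\bv_i$ is close to $\bx_i/t$ at large times. This implies that only agents with nearly equal velocities can interact, and we then show that such interactions cannot move a velocity very far.

\subsection{Active agents over a logarithmic window}

Consider \eqref{eq:sys} with $d=1$ and $\alpha=1$, and set
\[
z_i:=tv_i-x_i,\qquad Z:=\max_i z_i .
\]
Since $\dot z_i=t\dot v_i$, we have
\begin{equation}\label{eq:z}
\dot z_i=\sum_{j\neq i}a_{ij}\big((z_j-z_i)+(x_j-x_i)\big).
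\end{equation}
If the range is one, this gives $\dot Z\le1$, which is not enough: we need $Z=o(t)$. The gain comes from the bound on the rates. An agent whose $z_i$ is nearly maximal must have been fairly close to the maximum for a long time. Two such agents have therefore been almost at rest relative to each other, and for them the source $x_j-x_i$ can be absorbed into a fixed shift of the $z$'s.

\begin{lemma}\label{lem:window}
Let $d=1$ and $\alpha=1$. Assume that for some $\eps\in[0,1]$,
\begin{equation}\label{eq:far}
\sum_{j:\,|x_j-x_i|>1}a_{ij}|x_j-x_i|\le\eps\qquad\text{for all $i$ and almost all $t$}.
\end{equation}
Then $\dot Z\le2$. Moreover, there is an absolute constant $t_*\ge e^2$ such that for all $t_0\ge t_*$,
\begin{equation}\label{eq:window}
Z(t)\le Z(t_0)+2N(1+\eps\tau)\qquad\text{for } t_0\le t\le t_0+\tau,\quad \tau:=\tfrac12\log t_0 .
\end{equation}
\end{lemma}

\begin{proof}
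By \eqref{eq:far}, $\sum_ja_{ij}|x_j-x_i|\le2$, so \eqref{eq:z} gives $\dot Z\le2$. Write $Z_0=Z(t_0)$. All times below lie in the window $[t_0,t_0+\tau]$. We call agent $i$ \emph{active at time $t$} if $z_i(t)\ge Z_0-1$.

\smallskip
\noindent\emph{Step 1: the past of an active agent.} The functions $g_i:=Z_0+2\tau-z_i$ are non-negative on the window. By \eqref{eq:z},
\[
\dot g_i\ge\sum_{j\ne i}a_{ij}(g_j-g_i)-2\ge-(g_i+2),
\]
so $e^s(g_i(s)+2)$ is non-decreasing. If $i$ is active at time $t$, then $g_i(t)\le2\tau+1$, and hence
\begin{equation}\label{eq:G}
0\le g_i(s)\le G:=e^\tau(2\tau+3)\qquad\text{for all } s\in[t_0,t].
\end{equation}

\noindent\emph{Step 2: active neighbors have hardly moved relative to each other.} Suppose that $i$ and $j$ are both active at time $t$, and that $y:=x_j-x_i$ satisfies $|y(t)|\le1$. We have $\frac{d}{ds}(y/s)=(g_i-g_j)/s^2$. By \eqref{eq:G},
\[
\Big|\frac{t_0}{t}\,y(t)-y(t_0)\Big|\le\frac{G\tau}{t_0},
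\]
and therefore
\begin{equation}\label{eq:frozen}
|y(t)-y(t_0)|\le\delta:=\frac{(G+1)\tau}{t_0}.
\end{equation}
Since $e^\tau=\sqrt{t_0}$, we have $\delta\tau=O(t_0^{-1/2}\log^3t_0)$. We choose $t_*\ge e^2$ so that $\delta\tau\le1$ for all $t_0\geq t_*$. Then $\tau\ge1$, $\delta\le1$ and $|y(t_0)|\le2$.

\smallskip
\noindent\emph{Step 3: a shifted maximum principle.} Order the positions at time $t_0$, and split the agents into groups by cutting at every gap larger than $2$. Let $c_i$ be the distance, at time $t_0$, from agent $i$ to the rightmost member of its group. Then $0\le c_i\le2(N-1)$, and
\begin{equation}\label{eq:c}
c_j-c_i=-\big(x_j(t_0)-x_i(t_0)\big)\qquad\text{if $i$ and $j$ are in the same group}.
\end{equation}
Set $w_i:=z_i-c_i$ and $W:=\max_iw_i$, so that $W(t_0)\le Z_0$. Consider a time $t$ with $W(t)>Z_0$, and an agent $i$ with $w_i(t)=W(t)$. Then $z_i(t)>Z_0$, so $i$ is active. We bound each factor $b_j:=(z_j-z_i)+(x_j-x_i)$ in \eqref{eq:z}.
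\begin{itemize}
\item If $|x_j-x_i|\le1$ and $j$ is not active, then $z_j-z_i<-1$, so $b_j<0$.
\item If $|x_j-x_i|\le1$ and $j$ is active, then $i$ and $j$ are in the same group by step 2. By \eqref{eq:c} and \eqref{eq:frozen}, $b_j=(w_j-w_i)+y(t)-y(t_0)\le\delta$.
\item If $|x_j-x_i|>1$, then $z_j-z_i\le c_j-c_i\le2(N-1)$, so $b_j\le2N|x_j-x_i|$.
\end{itemize}
Thus $\dot W\le\delta+2N\eps$ at almost every time at which $W>Z_0$. It follows that $W\le Z_0+1+2N\eps\tau$ on the window. Since $Z\le W+2(N-1)$, this proves \eqref{eq:window}.
\end{proof}

Iterating the lemma gives our basic estimate.

\begin{theorem}\label{thm:disp}
Consider a solution of \eqref{eq:sys} dominated by $\phi$. Let $R>0$ be such that
\[
\eps_R:=\frac NR\,\sup_{r>R}\,r\phi(r)\le1 .
\]
Then for $\alpha t\ge2$,
\begin{equation}\label{eq:disp}
\max_i\Big|\bv_i(t)-\frac{\bx_i(t)}t\Big|\le\frac{d_X(0)}t+CN\alpha R\Big(\frac1{\log(\alpha t)}+\eps_R\Big).
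\end{equation}
\end{theorem}

\begin{proof}
Fix a unit vector $\be$. In the time variable $\alpha t$, which we rename $t$, the scalars $x_i=\be\cdot\bx_i/R$ and $v_i=\be\cdot\bv_i/(\alpha R)$ solve \eqref{eq:sys} with $d=1$, $\alpha=1$ and the same weights. Since $\phi$ is non-increasing, $a_{ij}\le\phi(R|x_j-x_i|)$. So \eqref{eq:far} holds with $\eps=\eps_R$. Also, $Z(0)\le d_X(0)/R$.

On $[0,t_*]$ we use $\dot Z\le2$. If $t>t_*$, we cover $[t_*,t]$ by consecutive windows $[t_n,t_n+\frac12\log t_n]$. Each has length at least $1$, and those which start after $\sqrt t$ have length at least $\frac14\log t$. Their number is therefore at most $Ct/\log t$, and their total length is at most $2t$. Summing \eqref{eq:window}, we find
\[
Z(t)\le \frac{d_X(0)}R+CN\Big(\frac t{\log t}+\eps_Rt\Big),\qquad t\ge2 .
\]
We divide by $t$, return to the original variables and take the supremum over $\be$.
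\end{proof}

\subsection{Interactions between nearly equal velocities}

The next lemma is a perturbed form of a familiar property of bounded confidence models: a gap larger than the confidence radius never closes (see, e.g., \cite{BHT}).

\begin{lemma}\label{lem:gap}
Let $v_1,\dots,v_N$ be locally Lipschitz real functions on $[T,\infty)$, and let $\sigma>0$. Assume that
\[
\Big|\dot v_i-\sum_{j:\,|v_j-v_i|\le\sigma}b_{ij}(t)(v_j-v_i)\Big|\le f(t),\qquad b_{ij}\ge0,\qquad \int_T^\infty f\,dt\le F .
\]
Then $|v_i(t)-v_i(T)|\le N(\sigma+2F)$ for all $i$ and all $t\ge T$.
\end{lemma}

\begin{proof}
Order the values at time $T$, and form groups by cutting at every gap larger than $\sigma+2F$. Each group has initial width at most $(N-1)(\sigma+2F)$. As long as different groups stay more than $\sigma$ apart, the sum involves only members of the group of $i$. During that time the maximum of each group rises by at most $F$, and its minimum falls by at most $F$. Hence there is no first time at which two groups come within distance $\sigma$, and these bounds hold for all $t\ge T$.
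\end{proof}

\section{Convergence for arbitrary rules of influence}\label{sec:conv}

\subsection{Convergence of the velocities}

\begin{theorem}\label{thm:main}
Consider a solution of \eqref{eq:sys} which is dominated by $\phi$, where $\int^\infty\phi(r)\,dr<\infty$. Then there are vectors $\bv_i^\infty$ such that
\[
\lim_{t\to\infty}\bv_i(t)=\lim_{t\to\infty}\frac{\bx_i(t)}t=\bv_i^\infty,\qquad i=1,\dots,N .
\]
If the solution has range $R$, then the estimate \eqref{eq:rate} holds.
\end{theorem}

\begin{proof}
We have $r\phi(r)\le2\int_{r/2}^r\phi\to0$ as $r\to\infty$, so $R\eps_R\to0$ as $R\to\infty$. Letting first $t\to\infty$ and then $R\to\infty$ in \eqref{eq:disp}, we obtain $\bv_i-\bx_i/t\to0$.

Fix $\eta>0$ and a unit vector $\be$, and let $v_i=\be\cdot\bv_i$. Choose $T$ so that $|\bv_i-\bx_i/t|\le\eta$ for all $i$ and all $t\ge T$. At such times,
\[
|v_j-v_i|>3\eta\quad\Longrightarrow\quad|\bx_j-\bx_i|\ge\eta t\quad\Longrightarrow\quad a_{ij}\le\phi(\eta t).
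\]
So lemma \ref{lem:gap} applies with $\sigma=3\eta$ and $f(t)=\alpha Nd_V(0)\phi(\eta t)$. This function is integrable, and after increasing $T$ we may take $F=\eta$. Then $|v_i(t)-v_i(T)|\le5N\eta$ for all $t\ge T$. Since $\eta$ and $\be$ are arbitrary, $\bv_i(t)$ converges, and $\bx_i/t$ has the same limit.

Now assume that the range is $R$, so that $\eps_R=0$. Let $\alpha T\ge2$. By \eqref{eq:disp},
\[
\Big|\bv_i(t)-\frac{\bx_i(t)}t\Big|\le\eta:=\frac{d_X(0)}T+\frac{CN\alpha R}{\log(\alpha T)}\qquad\text{for all } t\ge T .
\]
If $a_{ij}(t)>0$ at such a time, then $|\bv_j-\bv_i|\le\sigma:=2\eta+R/T$. We apply lemma \ref{lem:gap} with $F=0$ in every direction $\be$, and obtain $|\bv_i(T)-\bv_i^\infty|\le N\sigma$. Since $R/T\le\alpha R/\log(\alpha T)$, this is \eqref{eq:rate}.
\end{proof}

\subsection{Flocking, connectivity and vision}

The emergence of a common velocity can now be read off from the positions alone.

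\begin{corollary}\label{cor:flock}
Under the assumptions of theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] Two agents have the same limiting velocity if and only if $\liminf_{t\to\infty}|\bx_j-\bx_i|/t=0$. In particular, $d_V(t)\to0$ if and only if $\liminf_{t\to\infty}d_X(t)/t=0$, and the solution converges to a flock if and only if $d_X$ is bounded.
\item[(ii)] Suppose that the range is $R$, and let $\mathcal G(t)$ be the graph which joins agents at distance at most $R$. Then agents with different limits stop interacting after a finite time. If $\mathcal G(T)$ is connected at a single time $T\ge2/\alpha$, then
\[
d_V(t)\le\frac{2d_X(0)}T+\frac{CN\alpha R}{\log(\alpha T)}\qquad\text{for all } t\ge T .
\]
If $\bigcup_{t\ge T}\mathcal G(t)$ is connected for every $T$, then $d_V(t)\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) and the first claim in (ii) follow from $(\bx_j-\bx_i)/t\to\bv_j^\infty-\bv_i^\infty$. If $\mathcal G(T)$ is connected, then $d_X(T)\le NR$, and the bound follows from \eqref{eq:disp} and the monotonicity of $d_V$. Finally, for large $T$ every edge of $\bigcup_{t\ge T}\mathcal G(t)$ joins two agents with the same limit.
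\end{proof}

\begin{remark}
Theorem \ref{thm:main} and corollary \ref{cor:flock} apply to the models with vision \eqref{eq:vision}, for every aperture of the cone, every integrable $\phi$ and all initial data. They require no count of the agents inside the cone, which was the obstacle identified in \cite{MT11}. For instance, no solution of these models can keep rotating in a bounded region at a speed bounded away from zero.
\end{remark}

\subsection{Sharpness}\label{sec:sharp}

The tail condition in theorem \ref{thm:main} is the exact complement of the condition for unconditional flocking in the models \eqref{eq:models}. It cannot be weakened, as we see by adapting the standard example of an agent which hesitates between two leaders (compare \cite[example 1]{HTs}).

\begin{proposition}\label{prop:tail}
If $\int^\infty\phi=\infty$, then there is a solution of \eqref{eq:sys} with $N=3$, dominated by $\phi$, in which one of the velocities has no limit.
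\end{proposition}

\begin{proof}
Let $d=1$. Two agents listen to nobody and move along $x_1=t$ and $x_2=-t$. The third starts at rest at the origin. It uses the single weight $a_{31}=\phi(2t)$ until $v_3=\frac12$, then $a_{32}=\phi(2t)$ until $v_3=-\frac12$, and so on. All distances are at most $2t$, so the solution is dominated by $\phi$. Since $\frac\alpha2\phi(2t)\le|\dot v_3|\le2\alpha$, each stage ends in finite time and the switching times tend to infinity.
\end{proof}

The logarithmic rate is sharp as well. Three agents can stay together by repeatedly exchanging a fast and a slow velocity, with the third agent serving as temporary storage. When the two velocities differ by $\delta$, there is a time of order $1/\delta$ for each copy, and only a fraction $e^{-1/\delta}$ of the difference is lost.

\begin{proposition}\label{prop:slow}
There is a solution of \eqref{eq:sys} with $N=3$, $d=1$ and $\alpha=1$ such that
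\[
d_X(t)\le4\qquad\text{and}\qquad d_V(t)\ge\frac1{\log(e^4+8t)}\qquad\text{for all } t\ge0 .
\]
It has range $4$, its three velocities have a common limit $v^\infty$, and $\max_i|v_i(t)-v^\infty|\ge\frac12d_V(t)$.
\end{proposition}

\begin{proof}
Set $\delta_{-1}=\delta_0=\frac14$ and $t_0=0$. For $k\ge1$, define
\[
\tau_k=\frac1{\delta_{k-1}},\qquad\delta_k=\delta_{k-1}-e^{-\tau_k}\delta_{k-2},\qquad t_k=t_{k-1}+\tau_k .
\]
By induction, $\tau_k\ge4$ and
\begin{equation}\label{eq:delta}
\tfrac12\delta_{k-1}\le(1-2e^{-\tau_k})\,\delta_{k-1}\le\delta_k\le\delta_{k-1}.
\end{equation}
Let $y_{-2}=0$ and $y_k=y_{k-1}+(-1)^k\delta_k$ for $k\geq-1$. The recursion for $\delta_k$ says that
\begin{equation}\label{eq:copy}
y_k=y_{k-2}+e^{-\tau_k}(y_{k-3}-y_{k-2}),\qquad k\ge1 .
\end{equation}

We label the agents modulo $3$. They start at the origin, agent $k$ having velocity $y_k$ for $k=-2,-1,0$. During stage $k$, that is, for $t_{k-1}\le t<t_k$, the only non-zero weight is $a_{k,k-2}=1$. By \eqref{eq:copy} and induction, in this stage the agents $k-2$ and $k-1$ keep the velocities $y_{k-2}$ and $y_{k-1}$, while the velocity of agent $k$ passes from $y_{k-3}$ to $y_k$.

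We measure positions from a reference point which starts at the origin and moves with velocity $y_{k-2}$ during stage $k$. In that stage, the displacements of the agents $k-2$, $k-1$ and $k$ are monotone in time, and their totals are, respectively,
\[
0,\qquad(-1)^{k-1},\qquad(-1)^{k-1}(1-e^{-\tau_k})\delta_{k-2}=(-1)^{k-1}\big(\delta_{k-2}-(\delta_{k-1}-\delta_k)\big).
\]
Each agent plays each role at every third stage, so the signs alternate. At any time, its displacements in the second role add up to at most $1$ in absolute value. In the third role, the completed stages contribute an alternating sum of decreasing terms, of size at most $\frac14$, and a remainder of size at most $\sum_k(\delta_{k-1}-\delta_k)\le\frac14$. An unfinished stage adds at most $\frac14$. Each agent thus stays within distance $2$ of the reference point, and $d_X\le4$.

By \eqref{eq:delta}, $\tau_{k+1}\le\tau_k+4\tau_ke^{-\tau_k}$. Since $4\tau_ke^{-\tau_k}\le1$, and $e^s\le1+2s$ on $[0,1]$, we get $e^{\tau_{k+1}}\le e^{\tau_k}+8\tau_k$. Hence $e^{\tau_k}\le e^4+8t_{k-1}$. During stage $k$,
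\[
d_V(t)\ge|y_{k-1}-y_{k-2}|=\frac1{\tau_k}\ge\frac1{\log(e^4+8t)} .
\]
The three limits coincide by corollary \ref{cor:flock}.
\end{proof}

\section{From particles to kinetic and hydrodynamic descriptions}\label{sec:cont}

\subsection{No uniform rate for general rules}

The constant in \eqref{eq:rate} grows with $N$. Some growth is unavoidable, and theorem \ref{thm:main} has no hydrodynamic counterpart.

\begin{proposition}\label{prop:nonunif}
Let $d=1$ and $\alpha=1$.
\begin{enumerate}
\item[(i)] There is a smooth global solution of
\[
\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_tu+u\,\partial_xu=\int a(t,x,y)\big(u(y)-u(x)\big)\rho(y)\,dy,
\]
with compactly supported density, $a\ge0$, $\int a\rho\,dy\le1$ and $a=0$ for $|x-y|>1$, in which a positive mass of particles has no limiting velocity.
\item[(ii)] There is $c>0$ such that, for all large $N$, some solution of \eqref{eq:sys} with range $1$ and $d_X(0)=d_V(0)=2$ satisfies $\frac1N\sum_i|v_i(t)-v_i^\infty|\ge c$ at a time $t\ge cN$.
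\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi(0)=1$. Let $\theta=\log(1+t)$. To each label $s\in[-1,1]$ we assign the trajectory
\[
X(t,s)=(1+t)\big(s+\eps\chi(s)\sin\theta\big),\qquad V(t,s)=\partial_tX=s+\eps\chi(s)(\sin\theta+\cos\theta).
\]
For a small fixed $\eps>0$, both $\partial_sV$ and $\partial_sX/(1+t)$ lie in $[\frac12,2]$, and $|\partial_tV|\le\frac1{16(1+t)}$. Labels with $|s|>\frac12$ do not accelerate. Let $|s|\le\frac12$, and consider the labels $s'$ with
\begin{equation}\label{eq:labels}
\frac1{8(1+t)}\le|s'-s|\le\frac1{4(1+t)} .
\end{equation}
They lie within distance $1$ of $X(t,s)$. The difference $V(t,s')-V(t,s)$ has the sign of $s'-s$, and its size is at least $\frac1{16(1+t)}$. So the label $s$ can produce its acceleration by listening to these labels on the appropriate side, with total weight at most one.

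For (i), we transport by $X$ a smooth density which is positive exactly on $(-1,1)$, and we define $u$ by $u(t,X)=V$. The velocity $V(t,s)$ has no limit when $\chi(s)\ne0$.

For (ii), we take $N$ equally spaced labels, including $\pm1$. Both intervals in \eqref{eq:labels} contain a label as long as $1+t\le(N-1)/16$. Up to that time the trajectories solve \eqref{eq:sys}, and afterwards we set all weights to zero. There are two times in $[cN,(N-1)/16-1]$ at which $\sin\theta+\cos\theta$ equals $\sqrt2$ and $-\sqrt2$. The velocities at these two times differ on average by a fixed amount, so (ii) holds at one of them.
\end{proof}

Even for symmetric interactions, individual agents in a continuum averaging system need not converge, \cite{HO}. A result which is uniform in $N$ must use the structure of the model.

\subsection{The M-T model in Lagrangian form}

We treat the three levels of description at once. Agents carry labels $\omega$ in a probability space $(\Omega,\mu)$. A star indicates evaluation at a second label $\omega_*$.

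\begin{definition}\label{def:lag}
A \emph{Lagrangian solution} of the M-T model is a pair of measurable maps $X,V:[0,\infty)\times\Omega\to\R^d$, bounded on bounded time intervals and locally Lipschitz in $t$, such that almost everywhere
\begin{equation}\label{eq:lag}
\dot X=V,\qquad\dot V=\alpha(\oV-V),\qquad\oV:=\frac{\int\phi(|X_*-X|)\,V_*\,d\mu_*}{\int\phi(|X_*-X|)\,d\mu_*}.
\end{equation}
We denote by $d_X(0)$ and $d_V(0)$ the essential diameters of its initial positions and velocities.
\end{definition}

We assume that $\phi$ is positive near zero. At each time, the denominator in \eqref{eq:lag} is then positive for almost every label, since $X(t,\omega)$ lies in the support of the law of $X(t,\cdot)$.

The particle model is the case in which $\mu$ is uniform on $N$ labels. Next, consider the hydrodynamic model of \cite{MT11},
\begin{equation}\label{eq:hydro}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\qquad\partial_t\bu+(\bu\cdot\nabla)\bu=\alpha\Big(\frac{\phi*(\rho\bu)}{\phi*\rho}-\bu\Big).
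\end{equation}
A global smooth solution with compactly supported density of unit mass gives a Lagrangian solution, with $\mu=\rho_0\,d\bx$, the flow map $X$, and $V=\bu(t,X)$. Finally, consider the kinetic model
\begin{equation}\label{eq:kin}
\partial_tf+\bv\cdot\nabla_\bx f+\alpha\nabla_\bv\cdot\big((\overline\bv_f-\bv)f\big)=0,\qquad\overline\bv_f(\bx)=\frac{\int\phi(|\by-\bx|)\,\bw\,f(d\by,d\bw)}{\int\phi(|\by-\bx|)\,f(d\by,d\bw)} .
\end{equation}
Weak solutions with compactly supported $\phi$ were studied in \cite{KMT}. We use the superposition principle, \cite[theorem 8.2.1]{AGS}: if a narrowly continuous curve of probability measures solves a continuity equation with a bounded Borel vector field on a finite time interval, then it is the family of time marginals of a probability measure on the integral curves of that field. Applying it on successive intervals and concatenating, we see that every narrowly continuous, probability-valued weak solution of \eqref{eq:kin}, with support bounded on bounded time intervals, is the law of a Lagrangian solution. Uniqueness is not needed.

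\section{The M-T model, uniformly in the number of agents}\label{sec:MT}

Throughout this section we assume that
\begin{equation}\label{eq:phi}
\phi\in C^2([0,\infty)),\qquad\phi\ge0,\qquad\phi(0)=1,\qquad\phi=0\ \text{ on }[R,\infty).
\end{equation}
We do not require $\phi$ to be monotone. Such a function satisfies
\begin{equation}\label{eq:sqrt}
|\phi'|\le C\sqrt\phi .
\end{equation}
To see this, extend $\phi$ to a non-negative function on $\R$ with $|\phi''|\le M$, and minimize over $s$ in the inequality $0\le\phi(r)+s\phi'(r)+\frac12Ms^2$.

From now on, $C$ and $c$ denote positive constants which depend only on $d$, $\alpha$, $\phi$, $d_X(0)$ and $d_V(0)$. In particular, they do not depend on $(\Omega,\mu)$. We fix a Lagrangian solution, place the origin in the support of its initial density, and set
\[
Z:=tV-X .
\]
The model and $Z$ are unchanged by passing to a uniformly moving frame, so in the proofs we may assume that $|V(0)|\le d_V(0)$. By Duhamel's formula, $m(t):=\operatorname{ess\,sup}|V(t)|$ satisfies $e^{\alpha t}m(t)\le m(0)+\alpha\int_0^te^{\alpha s}m(s)\,ds$. Gronwall's inequality gives $m(t)\le m(0)$, and hence
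\begin{equation}\label{eq:bounds}
|V|,\,|\oV|\le d_V(0),\qquad|X|+|Z|\le C(1+t),\qquad|\dot Z|\le Ct .
\end{equation}

\subsection{A substitute for the energy}

In double integrals we write $\phi$ for $\phi(|X_*-X|)$, we write $\dot\phi$ for its time derivative, and we omit $d\mu\,d\mu_*$. For $\bk\in\R^d$, define
\[
h:=e^{\bk\cdot Z},\qquad E_\bk:=\iint\phi\,hh_*,\qquad Q_\bk:=\iint\phi\,hh_*\,|V_*-\oV|^2 .
\]
The use of exponential weights is in the spirit of Davies' method for heat kernel bounds, \cite{Dav}. What is particular to $E_\bk$ is that the weight is shared between the two interacting agents. This keeps the functional under control when a light group of agents grazes a much heavier one.

\begin{lemma}\label{lem:diss}
Let $\Theta(s):=|s|(1-e^{-|s|/2})$. For almost every $t$,
\begin{equation}\label{eq:diss}
\dot E_\bk\le\iint|\dot\phi|\,hh_*-2\alpha\iint\phi\,hh_*\,\Theta\big(t\,\bk\cdot(V_*-\oV)\big)+16\alpha R^2|\bk|^2e^{3R|\bk|}E_\bk .
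\end{equation}
\end{lemma}

\begin{proof}
We have $\dot h=\alpha h\,t\,\bk\cdot(\oV-V)$. The weight $\phi\,hh_*$ is symmetric in the two labels, so $\iint\phi\,hh_*V=\iint\phi\,hh_*V_*$. Therefore
\begin{equation}\label{eq:identity}
\dot E_\bk=\iint\dot\phi\,hh_*-2\alpha\iint\phi\,hh_*\,\zeta,\qquad\zeta:=t\,\bk\cdot(V_*-\oV).
\end{equation}
By the definition of $\oV$, we have $\int\phi\,\zeta\,d\mu_*=0$ for almost every $\omega$. Set $\beta:=\bk\cdot(X-X_*)$, and observe that
\[
h_*e^{-\zeta-\beta}=\exp\big(\bk\cdot(t\oV-X)\big)
\]
does not depend on $\omega_*$. We may thus subtract it from $h_*$ in the last integral:
\begin{equation}\label{eq:subtract}
\iint\phi\,hh_*\,\zeta=\iint\phi\,hh_*\,\zeta\,(1-e^{-\zeta-\beta}).
\end{equation}

We claim that for all real $\zeta$ and $\beta$,
\begin{equation}\label{eq:elem}
\zeta\,(1-e^{-\zeta-\beta})\ge\Theta(\zeta)-8\beta^2e^{3|\beta|}.
\end{equation}
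If $|\zeta|\ge2|\beta|$, then $\zeta+\beta$ has the sign of $\zeta$ and $|\zeta+\beta|\ge|\zeta|/2$, so the left side is at least $\Theta(\zeta)$. If $|\zeta|<2|\beta|$, then the left side is at least $-6\beta^2e^{3|\beta|}$, while $\Theta(\zeta)\le\zeta^2/2\le2\beta^2$. This proves \eqref{eq:elem}. Since $|\beta|\le R|\bk|$ wherever $\phi\ne0$, the lemma follows from \eqref{eq:identity}--\eqref{eq:elem}.
\end{proof}

The first term on the right of \eqref{eq:diss} accounts for the change of the interaction graph. We control it by a covering argument; coverings at the scale of $\phi$ were used for the M-T normalization in \cite{KMT}.

\begin{lemma}\label{lem:cells}
For all $\bk\in\R^d$ and almost every $t$,
\begin{equation}\label{eq:cells}
\iint|\dot\phi|\,hh_*\le C\sqrt{E_\bk Q_\bk}.
\end{equation}
Moreover, for all $\bk$ and all $t$,
\begin{equation}\label{eq:mass}
\Big(\int h\,d\mu\Big)^2\le C(1+t)^dE_\bk .
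\end{equation}
\end{lemma}

\begin{proof}
Choose $r_0>0$ such that $\phi\ge\frac12$ on $[0,r_0]$. Partition $\R^d$ into congruent cubes $K$ of diameter $r_0$, and let $\Omega_K=\{\omega:X(t,\omega)\in K\}$. Put
\[
A_K:=\int_{\Omega_K}h\,d\mu,\qquad B_K:=\int_{\Omega_K}h\,|V-\oV|\,d\mu .
\]
Since $\phi\ge\frac12$ on $\Omega_K\times\Omega_K$, we have $\sum_KA_K^2\le2E_\bk$. By \eqref{eq:bounds}, at most $C(1+t)^d$ cubes are occupied, and \eqref{eq:mass} follows from the Cauchy-Schwarz inequality.

Next we bound $B_K$. For any three labels,
\[
|V(\omega_1)-\oV(\omega_1)|\le|V(\omega_1)-\oV(\omega_2)|+|\oV(\omega_2)-V(\omega_3)|+|V(\omega_3)-\oV(\omega_1)| .
\]
If $A_K>0$, we integrate each label against the probability measure $A_K^{-1}h\,d\mu$ on $\Omega_K$. The three terms on the right have the same integral, and Jensen's inequality gives
\[
B_K^2\le9\iint_{\Omega_K\times\Omega_K}hh_*\,|V_*-\oV|^2,\qquad\text{so that}\qquad\sum_KB_K^2\le18\,Q_\bk .
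\]
Each cube lies within distance $R$ of at most $C$ cubes. Hence
\begin{equation}\label{eq:near}
\iint_{|X_*-X|\le R}hh_*\le CE_\bk,\qquad\iint_{|X_*-X|\le R}hh_*\,|V-\oV|\le C\sqrt{E_\bk Q_\bk}.
\end{equation}

By \eqref{eq:sqrt},
\[
|\dot\phi|\le C\sqrt\phi\,|V_*-V|\le C\sqrt\phi\,|V_*-\oV|+C\sqrt\phi\,|V-\oV| .
\]
The contribution of the first term to \eqref{eq:cells} is bounded by Cauchy-Schwarz and the first estimate in \eqref{eq:near}. That of the second term is bounded by the second estimate in \eqref{eq:near}.
\end{proof}

\subsection{Decay of $V-X/t$}

The dissipation in \eqref{eq:diss} sees only the component of the velocity along $\bk$, whereas $Q_\bk$ involves all components. We close the estimate by averaging over $\bk$.

\begin{proposition}\label{prop:tailZ}
For every $T\ge1$,
\begin{equation}\label{eq:tailZ}
\mu\big\{|Z(T)|>CT^{5/6}\big\}\le2d\,e^{-T^{2/3}} .
\end{equation}
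\end{proposition}

\begin{proof}
Fix a unit vector $\be$, and set
\[
\lambda=T^{-1/6},\qquad\sigma=T^{-7/12},\qquad\text{so that}\qquad\sigma^2T=\lambda,\quad\sigma\le\lambda\le1 .
\]
For $\bp\in\R^d$, let $\Gamma_\bp$ be the Gaussian measure with mean $\lambda\be+\sigma^2\bp$ and covariance $\sigma^2I$. Completing the square, we have
\begin{equation}\label{eq:tilt}
e^{\bk\cdot\bp}\,\Gamma_0(d\bk)=H(\bp)\,\Gamma_\bp(d\bk),\qquad H(\bp):=\exp\big(\lambda\,\be\cdot\bp+\tfrac12\sigma^2|\bp|^2\big).
\end{equation}
We apply this with $\bp=Z+Z_*$, for which $e^{\bk\cdot\bp}=hh_*$. Define
\[
\mathcal E:=\int E_\bk\,\Gamma_0(d\bk)=\iint\phi\,H(\bp),\qquad\mathcal Q:=\int Q_\bk\,\Gamma_0(d\bk)=\iint\phi\,H(\bp)\,|V_*-\oV|^2 .
\]
The bounds \eqref{eq:bounds} justify differentiation under the integrals. We average the three terms on the right of \eqref{eq:diss} against $\Gamma_0$, for $0\le t\le T$.

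By \eqref{eq:cells} and Cauchy-Schwarz, the first term contributes at most $C\sqrt{\mathcal E\mathcal Q}$.

For the third term, note that $|\bp|\le CT$, so the mean of $\Gamma_\bp$ has length at most $C\lambda$. Since $\sigma\le\lambda\le1$, we get $\int|\bk|^2e^{3R|\bk|}\,\Gamma_\bp(d\bk)\le C\lambda^2$. By \eqref{eq:tilt}, this term contributes at most $C\lambda^2\mathcal E$.

For the second term, let $\bq=V_*-\oV$, so that $|\bq|\le2d_V(0)$. Under $\Gamma_\bp$, the variable $\bk\cdot\bq$ is Gaussian with standard deviation $\sigma|\bq|$. Whatever its mean, it satisfies $|\bk\cdot\bq|\ge\frac12\sigma|\bq|$ with probability at least $\frac12$. The function $\Theta$ is increasing in $|s|$, and $\Theta(s)\ge c\min(|s|,s^2)$. Hence, if $\sigma t\ge1$,
\[
\int\Theta(t\,\bk\cdot\bq)\,\Gamma_\bp(d\bk)\ge\tfrac12\Theta\big(\tfrac12\sigma t|\bq|\big)\ge c\,\sigma t\,|\bq|^2 .
\]

Collecting the three terms, we find for $1/\sigma\le t\le T$ that
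\[
\dot{\mathcal E}\le C\sqrt{\mathcal E\mathcal Q}-c\,\sigma t\,\mathcal Q+C\lambda^2\mathcal E\le C\Big(\frac1{\sigma t}+\lambda^2\Big)\mathcal E .
\]
For $t\le1/\sigma$ we drop the dissipation and use $\mathcal Q\le C\mathcal E$, which gives $\dot{\mathcal E}\le C\mathcal E$. Since $|Z(0)|\le d_X(0)$, we have $\mathcal E(0)\le C$. Therefore
\[
\log\mathcal E(T)\le C\Big(\frac{1+\log T}\sigma+\lambda^2T\Big)\le CT^{2/3}.
\]

Now $H(\bp)\ge e^{\lambda\be\cdot\bp}$, so $E_{\lambda\be}\le\mathcal E$. By \eqref{eq:mass},
\[
\int e^{\lambda\be\cdot Z(T)}\,d\mu\le e^{C_1T^{2/3}}
\]
for some constant $C_1$. Chebyshev's inequality gives $\mu\{\be\cdot Z(T)>(C_1+1)T^{5/6}\}\le e^{-T^{2/3}}$. We conclude by letting $\be$ run over the $2d$ signed coordinate vectors.
\end{proof}

\subsection{Convergence and flocking at all three levels}

\begin{theorem}\label{thm:MT}
Let $\phi$ satisfy \eqref{eq:phi}, and let $(X,V)$ be a Lagrangian solution of the M-T model. Then $V(t)$ converges almost everywhere to a limit $V_\infty$. For every $T\ge1$, all labels outside a set of measure at most $Ce^{-\sqrt T}$ satisfy
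\begin{equation}\label{eq:MT}
|V(t)-V_\infty|+\Big|\frac{X(t)}t-V_\infty\Big|\le Ct^{-1/6}\qquad\text{for all } t\ge T .
\end{equation}
The constant $C$ depends only on $d$, $\alpha$, $\phi$, $d_X(0)$ and $d_V(0)$.
\end{theorem}

\begin{proof}
We apply \eqref{eq:tailZ} at the times $\sqrt n$, for all integers $n\ge\lfloor T^2\rfloor$. The union of the exceptional sets has measure at most
\[
2d\sum_{n\ge\lfloor T^2\rfloor}e^{-n^{1/3}}\le Ce^{-\sqrt T}.
\]
Since $|\dot Z|\le Ct$, the function $Z$ varies by at most $C$ on each interval $[\sqrt n,\sqrt{n+1}]$. So outside this union, $|Z(t)|\le Ct^{5/6}$ for all $t\ge T$. For these labels, the identities
\[
\frac d{dt}\Big(\frac Xt\Big)=\frac Z{t^2},\qquad V=\frac Xt+\frac Zt
\]
show that $X/t$ has a limit $V_\infty$ and that \eqref{eq:MT} holds. Letting $T\to\infty$, we obtain convergence almost everywhere.
\end{proof}

For the particle model this is \eqref{eq:rateMT}. The exceptional set is then empty as soon as $T>\log^2(CN)$. For the continuum models we obtain the following description, in which $W_1$ is the Wasserstein distance.

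\begin{corollary}\label{cor:hydro}
Let $\phi$ satisfy \eqref{eq:phi}. Let $f$ be a weak solution of \eqref{eq:kin} as in section \ref{sec:cont}, with spatial density $\rho$. In particular, we may take $f=\rho\,\delta_{\bu}$ for a global smooth solution of \eqref{eq:hydro} with compactly supported density of unit mass. Then there is a probability measure $\nu$ on $\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] For $t\ge1$, the distributions of $\bv$ and of $\bx/t$ under $f(t)$ are both within $W_1$-distance $Ct^{-1/6}$ of $\nu$, and
\[
\int\Big|\bv-\frac\bx t\Big|\,f(t,d\bx,d\bv)\le Ct^{-1/6}.
\]
\item[(ii)] The measure $\nu$ is concentrated at a single velocity $\bv_\infty$ if and only if
\[
\liminf_{t\to\infty}\frac1t\iint|\bx-\by|\,\rho(t,d\bx)\,\rho(t,d\by)=0 .
\]
In that case $\int|\bv-\bv_\infty|\,f(t,d\bx,d\bv)\le Ct^{-1/6}$ for $t\ge1$.
\end{enumerate}
\end{corollary}

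\begin{proof}
Let $\nu$ be the law of $V_\infty$. We use \eqref{eq:MT} with $T=t$, together with \eqref{eq:bounds} on the exceptional set. This gives
\[
\int|V(t)-V_\infty|\,d\mu+\int\Big|\frac{X(t)}t-V_\infty\Big|\,d\mu\le Ct^{-1/6},
\]
which proves (i). It also shows that the quantity in (ii) converges to $\iint|\bv-\bw|\,\nu(d\bv)\,\nu(d\bw)$, and this integral vanishes exactly when $\nu$ is a point mass.
\end{proof}

\begin{remark}
It is asked in \cite[remark 4.2]{MT11} whether the emerging velocity can be computed from the initial configuration. We have no formula for it. However, \eqref{eq:MT} shows that for short-range influence the limiting velocities are determined, up to a mean error $\eta$, by the solution up to time $C\eta^{-6}$. This time is known in advance and does not depend on $N$.
\end{remark}

\section{Conclusion}

For finitely many agents in the whole space, an integrable bound on the influence is enough to make all velocities converge. This holds for every rule which decides who listens to whom, including the cone of vision. Integrability is exactly the condition needed for such a statement, and for finite range the worst possible rate is of order $1/\log t$. Whether the agents reach a common velocity is then decided by the growth of their spatial diameter. For the M-T model with a smooth compactly supported influence function, the same picture holds with an algebraic rate, uniformly in $N$ and at the kinetic and hydrodynamic levels.

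Several questions remain open. We have not characterized the initial data which lead to a single flock. We have shown that agents with the same limiting velocity stay at distance $o(t)$, but not that they stay at bounded distance. We do not expect the exponent $1/6$ to be optimal, and the proof of theorem \ref{thm:MT} does not cover a discontinuous cut-off. Finally, proposition \ref{prop:nonunif} rules out a uniform rate for general rules, but it leaves open whether the particular rule \eqref{eq:vision} has one.

\end{document}
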